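# Taking turns: a short proof of the price of proportionality in temporal elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkind, Neoh and Teh proved that, in a temporal election with $n$ agents and nonempty approval sets, proportionality costs at most a factor $n/(2\sqrt n-1)$ in utilitarian welfare, and that this bound is tight. We prove this in a few lines by averaging over $n$ explicit round-robin outcomes. The proof has no case distinctions and gives the exact price for every $n$. Changing the schedule extends it to approval sets that may be empty, which answers an open question of theirs. We also give short, self-contained proofs of their theorems on non-obvious manipulability and NP-completeness.

## 1. Definitions

Write $[n]=\{1,\dots,n\}$. An instance has agents $[n]$, a finite set $P$ of projects, and timesteps $[\ell]$. Agent $i$ approves a set $S_{it}\subseteq P$ at timestep $t$. Let $\mu_i$ be the number of timesteps with $S_{it}\ne\varnothing$. As in [1], we assume $\mu_i\ge1$.

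An instance has *complete preferences* (CP) if every $S_{it}$ is nonempty. It has *unique preferences* (UP) if every $S_{it}$ is a singleton.

An *outcome* is a sequence $o\in P^\ell$. It gives agent $i$ the utility
$$u_i(o)=|\{t:o_t\in S_{it}\}|,$$
and its *welfare* is $\sum_i u_i(o)$. It is *proportional* if $u_i(o)\ge\lfloor\mu_i/n\rfloor$ for every $i$. Under CP this threshold is $\lfloor\ell/n\rfloor$.

The *score* of a project at timestep $t$ is the number of agents who approve it at $t$. Let $w_t$ be the largest score at $t$. The maximum welfare is then
$$\mathrm{OPT}=\sum_t w_t .$$

The *price of proportionality* of an instance is $\mathrm{OPT}$ divided by the largest welfare of a proportional outcome. The price of a class of instances is the supremum over the class.

## 2. Previous results and what is new

The paper [1] has several headline results. We take its sharp quantitative result, Theorem 5.6, as the main theorem.

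> **Theorem (Elkind, Neoh and Teh).** Under CP, the price of proportionality is $n/(2\sqrt n-1)$, and hence $\Theta(\sqrt n)$. The lower bound holds even under UP.

Their lower bound is constructed for perfect squares $n$, and the equality must be read in that sense. We prove the following exact form, which contains their theorem.

**Theorem 1.** *For every $n\ge1$, the price of proportionality of $n$-agent CP instances is*
$$\rho_n=\max_{k\in[n]}\frac{nk}{k^2+n-k},$$
*and it is attained by a UP instance. Moreover,*
$$\frac{\sqrt n}{2}<\rho_n\le\frac{n}{2\sqrt n-1},$$
*with equality on the right exactly when $n$ is a perfect square.*

**Earlier proofs.** The upper bound in [1] first treats $\ell=n$. A greedy stage fixes an instance-dependent number of the best timesteps, and a repair stage serves the agents left out. A chain of estimates in three parameters bounds the resulting ratio. The case $\ell<n$ is handled separately. For $\ell>n$, the timesteps are split into blocks and a remainder, and the ratios are recombined.

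The closest later result that I know is due to Teh [2, Theorem 3.3]. For CP instances with $\ell\ge n$, it bounds the price of justified representation by $\ell/(\ell-n+2\sqrt n-1)$. In that setting the axiom asks that each agent be satisfied once, so it coincides with proportionality when $n\le\ell<2n$. The proof reserves $n$ cheap timesteps for this purpose and applies an averaging argument to them. Obtaining proportionality for longer horizons from that result still requires a block decomposition. This comparison rests on the proof outline in the main text of [2], and I claim no priority for the use of averaging when $\ell=n$.

**What is new.**

- Section 3 proves Theorem 1 with one construction and one inequality, for all $n$ and $\ell$ at once. It needs no sorting or selection of timesteps, no repair stage, no blocks and no outside result. It also determines the price when $n$ is not a square.
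- Section 4 shows that the price is still exactly $\rho_n$ without CP. In this setting, [1] gives the upper bound $n$ and asks for any nontrivial bound.
- Sections 5 and 6 give shorter proofs of three other headline results of [1]: Theorems 4.4, 3.1 and 5.3. The last is strengthened from CP to UP.

**Ideas used from elsewhere.** Letting an agent pick the most popular project among those she approves is the conditional utilitarian rule of Duddy [3] and of Aziz, Bogomolnaia and Moulin [4]. Michorzewski, Peters and Skowron [5] proved a square-root welfare guarantee for that rule for divisible budgets. Taking turns is a standard route to individual guarantees in public decisions [6, 7]. Averaging over turn orders is familiar in fair division; see, for example, [8]. Our lower-bound instance is that of [1], with the group size left free.

## 3. Proof of Theorem 1

**Upper bound.** Say that agent $i$ *dictates* timestep $t$ if we select a project of highest score in $S_{it}$. Call this score $c_{it}$. The $w_t$ supporters of a top-scoring project all have $c_{it}=w_t$, and the other agents have $c_{it}\ge1$. Hence, by the definition of $\rho_n$,
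$$\frac1n\sum_{i=1}^n c_{it}\ \ge\ \frac{w_t^2+n-w_t}{n}\ \ge\ \frac{w_t}{\rho_n}. \tag{1}$$

For each $s\in[n]$, form the outcome in which timestep $t$ is dictated by the agent $i\equiv s+t\pmod n$. Every agent dictates at least $\lfloor\ell/n\rfloor$ timesteps, so all $n$ outcomes are proportional. Each agent dictates each timestep in exactly one of them. By (1), their average welfare is therefore at least $\sum_t w_t/\rho_n=\mathrm{OPT}/\rho_n$. One of them is at least as good as the average.

**Lower bound.** Fix $k\in[n]$ and let $\ell=n$. At every timestep, $k$ agents approve only a common project, and each other agent approves only a private project of her own. Then $\mathrm{OPT}=nk$. A proportional outcome must select each of the $n-k$ private projects, so its welfare is at most $(n-k)+k^2$. Now maximize over $k$.

**Size of $\rho_n$.** We have $n/\rho_n=\min_{k\in[n]}(k+n/k-1)$. By AM–GM, $k+n/k-1\ge2\sqrt n-1$, with equality exactly when $k=\sqrt n$. The choice $k=\lceil\sqrt n\,\rceil$ gives $k+n/k-1<2\sqrt n$. ∎

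## 4. Empty approval sets

This extension uses one classical fact, Kőnig's edge-colouring theorem [9]: *the edges of a bipartite graph of maximum degree at most $n$ can be coloured with $n$ colours so that edges sharing a vertex have different colours.* We apply it after splitting agents into copies, a standard rounding device; see, for example, [10].

**Theorem 2.** *The price of proportionality of the class of all $n$-agent instances is $\rho_n$.*

*Proof.* The lower bound follows from Theorem 1.

For the upper bound, let a dictator with $S_{it}=\varnothing$ select a project of score $w_t$, so that $c_{it}=w_t$. If $w_t\ge1$, then (1) holds as before. If $w_t=0$, the inequality $\frac1n\sum_i c_{it}\ge w_t/\rho_n$ is trivial. It remains to replace the cyclic schedule.

Take the complete bipartite graph between agents and timesteps. For each agent $i$, list her $\ell$ edges, starting with the $\mu_i$ edges $(i,t)$ for which $S_{it}\neq\varnothing$. Cut the list into consecutive groups of $n$ edges, the last possibly smaller. Split the vertex $i$ into one vertex per group. The resulting bipartite graph has maximum degree $n$, so Kőnig's theorem colours its edges with $n$ colours. Every colour occurs exactly once at every vertex of degree $n$.

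Each timestep has degree $n$. So each colour $s$ defines an outcome, in which $i$ dictates $t$ if the edge $(i,t)$ has colour $s$. The first $\lfloor\mu_i/n\rfloor$ groups of agent $i$ each contain an edge of colour $s$, and $S_{it}\ne\varnothing$ on all their edges. The outcome is therefore proportional.

Each agent dictates each timestep in exactly one of these $n$ outcomes. Their average welfare is thus $\sum_t\frac1n\sum_i c_{it}\ge\mathrm{OPT}/\rho_n$. ∎

## 5. Non-obvious manipulability

Order vectors $v\in\mathbb Z^n$ by comparing their *keys*
$$(\min v,\ v_1,\dots,v_n)$$
lexicographically, and denote this total order by $\preceq$. If $v\le v'$ coordinatewise, then $v\preceq v'$.

Let $M$ be any mechanism that selects an outcome whose vector of reported utilities is $\preceq$-largest. This covers the egalitarian mechanism $\mathcal M_{\rm lex}$ of [1], however its remaining ties are broken.

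As in [1, Theorem 4.4], we work under CP. A *ballot*, true or reported, is a sequence $A=(A_1,\dots,A_\ell)$ of nonempty subsets of $P$. Put $u_A(o)=|\{t:o_t\in A_t\}|$. Fix an agent $i$. When she reports $A$ and the other agents report the list of ballots $R$, write $M(R,A)$ for the selected outcome and $V_{R,A}(x)$ for the vector of reported utilities of an outcome $x$.

**Theorem 3** ([1, Theorem 4.4]). *Under CP, $M$ is not obviously manipulable in the sense of Troyan and Morrill [11]. That is, for every agent $i$, true ballot $S$ and report $B$,*
$$\max_R u_S(M(R,S))\ge\max_R u_S(M(R,B)),$$
$$\min_R u_S(M(R,S))\ge\min_R u_S(M(R,B)).$$

The proof in [1] passes through the union of $S$ and $B$. It then deletes approvals one at a time, with a case analysis and a possible swap of two projects at each deletion. We keep the union and the swaps, but perform all swaps at once. A single closed chain of inequalities then replaces the sequence of deletions.

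*Proof.* If everyone reports $S$, agent $i$ receives utility $\ell$. This proves the first inequality.

For the second, fix $R$ and let $o=M(R,S)$. We construct $R'$ with $u_S(M(R',B))\le u_S(o)$.

Put $X_t=S_t\cup B_t$ and $z=M(R,X)$. If $z_t\in S_t\setminus B_t$, choose $b_t\in B_t$ and let $\sigma_t$ be the permutation of $P$ that swaps $z_t$ and $b_t$. Otherwise let $\sigma_t$ be the identity. Let $\sigma$ act on outcomes and ballots timestep by timestep. Then $\sigma$ is an involution, $\sigma X=X$, and $u_B(\sigma z)=u_X(z)$.

Set $R'=\sigma R$, $y=M(R',B)$ and $x=\sigma y$. We have
$$V_{R,X}(z)=V_{R',B}(\sigma z)\preceq V_{R',B}(y)\preceq V_{R',X}(y)=V_{R,X}(x)\preceq V_{R,X}(z). \tag{2}$$
The three inequalities use, in order, the optimality of $y$, the inclusions $B_t\subseteq X_t$, and the optimality of $z$. So all vectors in (2) are equal. We deduce that $u_S(y)\le u_S(x)\le u_S(o)$, which completes the proof.

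*First, $u_S(y)\le u_S(x)$.* By (2), $u_B(y)=u_X(y)$. So whenever $y_t\in S_t$, we also have $y_t\in B_t$. In that case either $x_t=y_t$, or $y_t=b_t$ and $x_t=z_t$. Either way, $x_t\in S_t$.

*Second, $u_S(x)\le u_S(o)$.* Put $v=V_{R,S}(o)$, $v^-=V_{R,S}(x)$ and $v^+=V_{R,X}(x)$. The optimality of $o$ and $z$, together with (2), gives
$$v^-\preceq v\preceq V_{R,X}(o)\preceq v^+ .$$
The vectors $v^-$ and $v^+$ agree outside coordinate $i$.

Suppose that $v^-_i>v_i$. Since $v_i\ge\min v\ge\min v^-$, the minimum of $v^-$ is attained outside coordinate $i$. Hence $\min v^+=\min v^-$, and the keys of $v^-$ and $v^+$ agree in all entries before that of agent $i$. The key of $v$ lies between them, so it shares those entries. But then $v^-\preceq v$ forces $v^-_i\le v_i$, a contradiction. ∎

## 6. The two NP-completeness theorems

**Theorem 4.** *Both of the following problems are NP-complete, even under UP.*

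*(a) Is there an outcome that gives every agent utility at least $1$?*

*(b) Is there a proportional outcome of welfare $\mathrm{OPT}$?*

Part (a) is [1, Theorem 3.1], proved there from Vertex Cover with dummy agents that enforce the size budget. Part (b) is [1, Theorem 5.3], proved there under CP.

We use the natural encoding of SAT, with clauses as agents and variables as timesteps. It appears with empty approval sets in [1, Theorem 3.3], which credits a similar argument to [12]. Copying each clause agent removes the need for empty sets.

*Proof.* Both problems are in NP, since utilities and $\mathrm{OPT}=\sum_t w_t$ can be computed in polynomial time.

Take a CNF formula in variables $\xi_1,\dots,\xi_d$, with $d\ge1$. We may assume that every variable occurs and that no clause contains both a variable and its negation.

(a) Use $d$ timesteps and create $d+1$ agents for each clause. The projects are $\mathsf T$, $\mathsf F$, and one private project for each agent. At timestep $t$, an agent of clause $C$ approves only

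- $\mathsf T$, if $\xi_t\in C$;
- $\mathsf F$, if $\neg\xi_t\in C$;
- her private project, otherwise.

A satisfying assignment, read as an outcome, gives every agent positive utility.

Conversely, suppose an outcome gives every agent positive utility. It selects at most $d$ private projects, so each clause has an agent who gains utility from $\mathsf T$ or $\mathsf F$. The $\mathsf T$ and $\mathsf F$ entries of the outcome thus form a partial assignment that satisfies every clause.

(b) Start from the instance in (a), which has $r\ge d+1\ge2$ agents. For each agent add a *mirror* agent. The mirror has the same ballot, except that $\mathsf T$ and $\mathsf F$ are exchanged and she has her own private project. Then append $2r-d>0$ timesteps, at which the mirrors approve only $\mathsf T$ and the original agents approve only their private projects.

This is a UP instance with $2r$ agents and $2r$ timesteps. So an outcome is proportional exactly when every agent has positive utility.

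Private projects always have score at most $1$. At each of the first $d$ timesteps, $\mathsf T$ and $\mathsf F$ have the same score, which is at least $d+1\ge2$. At each later timestep, $\mathsf T$ is the unique top-scoring project. The outcomes of welfare $\mathrm{OPT}$ are therefore exactly the truth assignments followed by $\mathsf T,\dots,\mathsf T$.

Every such outcome gives the mirrors positive utility. It gives all the original agents positive utility if and only if the assignment satisfies the formula. ∎
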